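\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}

\begin{document}
\title{Twisting problems for Thurston maps are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the twists of a Thurston map by the powers of a mapping class, as in Hubbard's ``twisted rabbit'' problem. Each single twist can be classified algorithmically. We prove that the whole family cannot.

More precisely, we construct a post-critically finite rational map $g$ for which it is undecidable, given a mapping class $\psi$, whether one of the twists $\psi^k\circ g$ is obstructed. In the proof, the iterated lifts of $\psi$ run a register machine.

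We also construct a topological polynomial $f$ and one mapping class $\psi$ such that it is undecidable whether a given map is conjugate to some $\psi^k\circ f$. Finally, we show that simultaneous conjugacy of pairs of Thurston maps is undecidable.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a finite subset of the sphere $S^2$. A \emph{Thurston map} is an orientation-preserving branched covering $f\colon(S^2,A)\to(S^2,A)$ of degree at least $2$ whose critical values lie in $A$. Two such maps are \emph{combinatorially equivalent}, written $f\sim g$, if they are conjugate by an orientation-preserving homeomorphism up to isotopy rel the marked points. If $A$ is the post-critical set and $\#A>4$, then by Thurston's theorem~\cite{DH} the map $f$ is equivalent to a rational map if and only if it is not \emph{obstructed} by a multicurve.

An element $\psi$ of the pure mapping class group $\Mod(S^2,A)$ produces a family of \emph{twists} $\psi^k\circ f$, and the \emph{twisting problem} asks for their classification. Our main result is that even the coarsest form of this problem is unsolvable:

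\begin{mainthm}[= Theorem~\ref{thm:A}]\label{main:A}
There is a post-critically finite rational map $g$, marked by its post-critical set $A$, for which no algorithm decides, given $\psi\in\Mod(S^2,A)$, whether $\psi^k\circ g$ is obstructed for some $k\ge1$.
\end{mainthm}

For each value of $k$ the question is decidable: Bonnot, Braverman and Yampolsky~\cite{BBY} recognize the maps that are equivalent to rational ones. Bartholdi and Dudko~\cite{BD} decide combinatorial equivalence in general; see also~\cite{SY,RSY}. Theorem~\ref{main:A} therefore says that the first obstructed exponent is not bounded by any computable function of $\psi$. Whole families have been classified in particular cases. Bartholdi and Nekrashevych~\cite{BN} solved Hubbard's problem for the rabbit polynomial in terms of the base-$4$ digits of $k$, and further families are treated in~\cite{BLMW,HP}.

There are two difficulties in Theorem~\ref{main:A}. The first is that lifting under a rational map shortens loops, and so destroys the data of a computation. We compensate with the many copies of $\psi$ in $\psi^k$. Consecutive copies are lifted to different sheets, and each sheet contributes one prescribed piece of the next configuration. The second is that this works only as long as the base-$m$ digits of $k$ vanish, for a fixed large $m$, whereas every exponent has to be controlled. We arrange that the first non-zero digit stops the computation and leaves a rational map.

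Gillibert~\cite{Gi} and Bartholdi and Mitrofanov~\cite{BM} also run machines by lifting powers, to show that the order problem is unsolvable in automaton groups. Their automata are not required to come from the sphere. We also use the treatment of twists by iterated lifting from~\cite{BN}, Conway's arithmetic encoding of machines~\cite{Co}, and the surgery and intersection arguments of Pilgrim and Tan Lei~\cite{PT}.

\subsection{Twists of polynomials}
Two Thurston maps on $(S^2,A)$ are \emph{conjugate} if they are equivalent by an element of $\Mod(S^2,A)$. A \emph{topological polynomial} is a Thurston map with $f^{-1}(\infty)=\{\infty\}$. If obstructed maps are to be told apart, then a single family of polynomials already has no classification:

\begin{mainthm}[= Corollary~\ref{cor:B}]\label{main:B}
There are a topological polynomial $f$ and a pure mapping class $\psi$ for which no algorithm decides whether a given Thurston map is conjugate to $\psi^k\circ f$ for some $k\in\Z$.
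\end{mainthm}

Here the digits of $k$ spell an arbitrary element of a prescribed subgroup of $F_2\times F_2$, and we appeal to Mihailova's construction~\cite{Mi}.

\subsection{Pairs of Thurston maps}
The centralizer $Z(f)\le\Mod(S^2,A)$ is computable by~\cite{BD}, where the conjugacy problem is also solved under the stabilizer of an \emph{invariant} multicurve. Invariance cannot be dropped:

\begin{mainthm}[= Theorem~\ref{thm:C}]\label{main:C}
There are a topological polynomial $f$ and a simple closed curve $\gamma$ for which no algorithm decides whether a given curve lies in the $Z(f)$-orbit of $\gamma$. Consequently, no algorithm decides whether two pairs of topological polynomials are simultaneously conjugate.
\end{mainthm}

In Theorems~\ref{main:B} and~\ref{main:C} the marked set is larger than the post-critical set, as is allowed in~\cite{BD}. All our maps have many marked points, and our $\psi$ are not Dehn twists. The twisting problem for a single Dehn twist is not settled here, and neither is the polynomial-time conjecture of~\cite{BD}.

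\subsection{Notation}
From now on maps and paths are composed from left to right, so that $\psi^k\circ f$ is written $f\psi^k$. Isotopy rel $A$ is written $\approx$. Mapping classes are given as words in fixed generators. We use freely the basic facts on mapping class groups in~\cite{FM}.

Curves are simple, closed, essential and non-peripheral, and $i(\cdot,\cdot)$ is the geometric intersection number. The \emph{Thurston matrix} of a multicurve has entries $t_{\gamma\delta}=\sum1/\deg(\gamma'\to\delta)$, summed over the components $\gamma'$ of $f^{-1}(\delta)$ that are isotopic to $\gamma$. An \emph{obstruction} is a multicurve whose matrix has spectral radius at least $1$. Every obstruction contains an \emph{irreducible} one, namely one with irreducible matrix. A \emph{Levy curve} is a curve isotopic to one of its degree-one lifts under some iterate.

We write $[r,\theta]=re^{2\pi i\theta}$ and call $\theta$ the \emph{angle}. The \emph{span} of a connected set is the interval of its angles.

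\section{Lifts, flaps and arcs}

\subsection{Lifting}
A pure mapping class $h$ is \emph{liftable} if $fh\approx\Phi(h)f$ for some pure class $\Phi(h)$. This class is unique, because the left action of $\Mod(S^2,A)$ on Thurston maps is free~\cite[\S6.2]{BD}. Thus $\Phi$ is a homomorphism on the group of liftable classes, and
\begin{equation}\label{eq:lift}
fh\text{ is conjugate to }f\Phi(h).
\end{equation}

Let $f$ be a Thurston map with marked set $A_0$, and let $\ell$ be a path in $S^2\setminus A_0$. We denote by $\Push(\ell)$ the end of an isotopy rel $A_0$ that drags $\ell(0)$ along $\ell$. If $f(\ell(1))=\ell(0)$, then
\[f_\ell=\Push(\ell)\,f\]
is a Thurston map with marked set $A_0\cup\{\ell(0)\}$. Its isotopy class depends only on the homotopy class of $\ell$.

\begin{lem}\label{lem:push}
\begin{enumerate}
\item If $q\notin A_0$ is fixed by $f$, and $\ell$ is the lift starting at $q$ of a loop $\gamma$ at $q$, then $f\Push(\gamma)\approx f_\ell$.
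\item If $\ell'$ is the lift of $\ell$ starting at $\ell(1)$, then $f_\ell\sim f_{\ell'}$.
\end{enumerate}
\end{lem}
\begin{proof}
An isotopy that drags a point along a path lifts to an isotopy rel $f^{-1}(A_0)\supseteq A_0$ that drags the preimages of the point along the lifts of the path. This gives~(1). It also gives $\Push(\ell)^{-1}f_\ell\Push(\ell)=f\Push(\ell)\approx f_{\ell'}$.
\end{proof}

If the lift in~(1) is closed, we denote its homotopy class by $\Phi(\gamma)$. Then $\Phi(\Push(\gamma))=\Push(\Phi(\gamma))$.

\subsection{Blowing up arcs}
Let a branched covering $f$ be injective on an arc $R$ whose interior contains no critical or marked point. To \emph{blow up} $R$, as in~\cite{PT}, cut the sphere along $R$, insert a disk, and map this disk homeomorphically onto $S^2\setminus f(R)$. The inserted open disk is a \emph{flap}. We identify the new sphere with the old one by a homeomorphism that is the identity outside a thin neighbourhood of $R$. The degree of $f$, and its local degree at both ends of $R$, increase by $1$.

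A flap contains no marked point. A path that misses $f(R)$ has a lift that stays inside the flap.

\subsection{Arcs and obstructions}
The following is a form of~\cite[Theorem~3.2]{PT}.

\begin{lem}\label{lem:arcs}
Let $\lambda$ be an arc joining two marked points, and suppose that two distinct lifts of $\lambda$ are isotopic to $\lambda$. Then every irreducible obstruction $\Gamma$ has zero intersection with $\lambda$, and with every lift of $\lambda$ that joins marked points.
\end{lem}
\begin{proof}
Set $a_\gamma=i(\gamma,\lambda)$, and put $\delta\in\Gamma$ in minimal position with $\lambda$. A component $\gamma'$ of $f^{-1}(\delta)$ of degree $d'$ meets $f^{-1}(\lambda)$ in $d'a_\delta$ points, so $2a_{\gamma'}\le d'a_\delta$. One lift of $\lambda$ meets $f^{-1}(\delta)$ in $a_\delta$ points, so $\sum_{\gamma'}a_{\gamma'}\le a_\delta$. Hence
\[\sum_{\gamma\in\Gamma}t_{\gamma\delta}\,a_\gamma^2\le\sum_{\gamma'}\frac{a_{\gamma'}^2}{d'}\le\frac{a_\delta^2}{2}.\]
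Pairing with a positive eigenvector of $(t_{\gamma\delta})$, whose eigenvalue is at least $1$, shows that $a_\gamma=0$ for all $\gamma\in\Gamma$. Every curve of $\Gamma$ is isotopic to a lift of a curve of $\Gamma$, and the last claim follows.
\end{proof}

\subsection{The winding map}\label{ss:winding}
Fix $m\ge2$ and start from the branched covering $W[r,\theta]=[r,m\theta]$. Reparametrize the angle in a thin sector about the positive real axis, so that $W$ becomes the identity on a still thinner sector $V$. These sectors are always chosen last, and so thin that they do not affect the other angles under consideration.

A \emph{marker} is a marked point on the circle $|z|=3$; we name it by its angle. A \emph{slit} is an arc with interior in $|z|>3$ which either joins two markers and has a span $[\theta,\theta']$ of length less than $1$, or is the outward ray from a marker to $\infty$, in which case $\theta'=\theta$. A slit $S$ has $m$ lifts under $W$, and we denote by $S^{(e)}$ the one with span $[(\theta+e)/m,(\theta'+e)/m]$.

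In this subsection $f$ is obtained from $W$ by blowing up, once each, some lifts of pairwise disjoint slits, and possibly also some segments from $0$ in $V\cap\{|z|\le1\}$. Let $q\in V$ be a marked point with $|q|<2$, not on these segments, which is its own only marked preimage. If $\theta\in\mathbb R$ is the angle of a marker modulo $1$, we define a loop $x_\theta$ at $q$. It follows a fixed path in $V$ to the point $2$, turns by the angle $\theta$ along the circle $|z|=2$, goes radially out to the marker, circles it once, and returns the same way.

\begin{lem}\label{lem:letters}
\begin{enumerate}
\item Suppose that $[3,\theta/m]$ is not an end of a blown-up arc. Then $\Phi(x_\theta)=x_{\theta/m}$ if this point is a marker, and $\Phi(x_\theta)=1$ otherwise.
\item Let $x_\theta$ and $x_{\theta'}$ circle the ends of a slit with span $[\theta,\theta']$. Suppose that its lift with span $[\theta/m,\theta'/m]$ is blown up, and that no marker has its angle in this interval. Then the lift of $x_\theta$ ends in the flap, and $\Phi(x_\theta Yx_{\theta'}^{\pm1})=1$ for every loop $Y$ that misses the slit.
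\end{enumerate}
\end{lem}
\begin{proof}
The lift turns by $\theta/m$ and goes out to $[3,\theta/m]$, which gives~(1). In~(2), the small circle about the marker crosses the slit once, so the lift enters the flap. It stays there until $x_{\theta'}^{\pm1}$ crosses the slit again, and then returns to $q$ by way of the angle $\theta'/m$. Apart from an initial path and its inverse, this loop lies in the union of a neighbourhood of the flap and the sector between the flap and the circle $|z|=2$. That region is simply connected and contains no marked point.
\end{proof}

Let $T$ be the Dehn twist about the circle $|z|=2$, with its sign chosen so that $T\Push(x_\theta)T^{-1}=\Push(x_{\theta+1})$. It commutes with all classes supported in $|z|<2$. The preimage of the circle consists of the circle itself, with degree $m$, and of inessential curves in the flaps. Hence $fT^m\approx Tf$.

\begin{lem}\label{lem:frame}
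For $\beta\in\Mod(S^2,A)$ and $i\in\Z$, set $\beta_i=T^i\beta T^{-i}$, and define $\Pi(i)$ by $\Pi(0)=1$ and $\Pi(i+1)=\Pi(i)\beta_i$. Set $\psi=(\beta T)^{1-m}$. Then $f\psi^k$ is conjugate to $f\,\Pi(mk)^{-1}\Pi(k)$ for all $k\in\Z$.
\end{lem}
\begin{proof}
With $j=k-mk$ we have $\psi^k=\Pi(j)T^j$. Therefore
\[T^kf\psi^kT^{-k}\approx f\,T^{mk}\Pi(j)T^{-mk}=f\,\Pi(mk)^{-1}\Pi(k).\qedhere\]
\end{proof}

We use the same notation for loops: the subscript $i$ adds $i$ to the angles of all letters $x_\theta$ in a word.

\section{Twists of a rational map}

\subsection{The machine}
\begin{lem}[Conway~\cite{Co}]\label{lem:conway}
There are an even integer $p$ and positive integers $a_0,\dots,a_{p-1}$, with $p\mid a_rr$, such that the function
\[\chi(n)=a_rn/p\qquad\text{for }n\equiv r\pmod p\]
has the following property: no algorithm decides whether the $\chi$-orbit of a given even number $n>0$ contains an odd number.
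\end{lem}
\begin{proof}
Take a two-register machine with unsolvable halting problem~\cite{Min}, and attach distinct primes $p_s>5$ to its states. Encode the state $s$ with register contents $c_1,c_2$ as $2\cdot3^{c_1}5^{c_2}p_s$, omitting the factor $2$ if $s$ is the halting state. Set $p=30\prod p_s$. The residue $r$ of a code determines the state and which registers are empty. One step thus multiplies the code by a fraction that depends only on $r$, and whose denominator divides both $p$ and $r$. For all other residues set $a_r=p$.
\end{proof}

\subsection{Computing with two loops}\label{ss:inner}
Set $b=3p$. Choose distinct points $z_0,z_1\in V$ of modulus $1$. Blow up the segment $[0,z_0]$ a total of $b-1$ times, and the segment $[0,z_1]$ once. Choose $q\in V$ with $|q|=3/2$. Let $y$ and $u$ be simple loops at $q$ in $V$, about $z_0$ and $z_1$ respectively, each crossing its own segment once and missing the other one.

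The lifts of $y$ through $q$ form a cycle of length $b$ that visits the flaps at $z_0$, and $\Phi(y^b)=y$. Likewise the lifts of $u$ form a cycle of length $2$, and $\Phi(u^2)=u$. A lift of $u$ that starts in a flap at $z_0$, or a lift of $y$ that starts in the flap at $z_1$, is a null-homotopic loop. None of this depends on $m$.

Define the following loops, with $c_r=a_rr/p$:
\begin{align*}
K(c)&=(y^cuy^{-c}u^{-1})^3,\\
Y(n)&=\prod_{r=0}^{p-1}K(3n-3r)^{a_r-c_r}\,K(3n-3r+b)^{c_r},\\
C(n)&=y^{(n+1)b/2}\,u\,y^{-(n+1)b/2}.
\end{align*}
Both $Y(n)$ and $C(n)$ are words in $y^{3n},y,u$, and these words do not depend on $n$.

\begin{lem}\label{lem:inner}
We have $\Phi(Y(n))=y^{3\chi(n)}$. If $n$ is even then $\Phi(C(n))=1$, while if $n$ is odd then the lift of $C(n)$ ends in the flap at $z_1$.
\end{lem}
\begin{proof}
Suppose that $b\mid c$. In each of the three commutators of $K(c)$, the factor $y^c$ lifts to $y^{c/b}$, and $uy^{-c}u^{-1}$ lifts to a null-homotopic excursion into the flap at $z_1$. So $\Phi(K(c))=y^{3c/b}$.

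Suppose that $b\nmid c$, and group the letters as
\[K(c)=(y^cuy^{-c})\,(u^{-1}y^cu)\,(y^{-c}u^{-1}y^c)\,(uy^{-c}u^{-1}).\]
The lift of each bracket goes into a flap, makes a null-homotopic loop there, and retraces its way to $q$. So $\Phi(K(c))=1$.

Only the factor with $r\equiv n\pmod p$ therefore contributes to $\Phi(Y(n))$, and it contributes the exponent $3a_r(n-r)/p+3c_r=3\chi(n)$. Finally, $(n+1)b/2$ is divisible by $b$ exactly when $n$ is odd, and this gives the claim on $C(n)$.
\end{proof}

Let $Y_1(n),\dots,Y_6(n)$ be the loops $Y(n)^{\pm1},y^{\pm b},u^{\pm2}$. Their lifts $O_\nu=\Phi(Y_\nu(n))$ are $y^{\pm3\chi(n)},y^{\pm1},u^{\pm1}$. Thus there are strings $s_1,\dots,s_6,s_+,s_-$ over $\{1,\dots,6\}$, independent of $n$, such that substituting $O_\nu$ for each symbol $\nu$ turns
\begin{equation}\label{eq:strings}
s_\nu\text{ into }O_\nu^{-1}\,Y_\nu(\chi(n))\,O_\nu^{-1},\qquad\text{and}\qquad s_\pm\text{ into }C(\chi(n))^{\pm1}.
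\end{equation}

\subsection{The map}\label{ss:map}
Write down the string
\[\langle_1\;s_1\;\rangle_1\;\cdots\;\langle_6\;s_6\;\rangle_6\;\;s_+\;\bullet\;\bullet\;\bullet\;\bullet\;s_-\;*\]
and insert blanks so that the brackets, bullets and star are at distance at least $10$ from each other and from both ends. The result is the \emph{schedule}. Let $m$ be its length, and number its positions $0,\dots,m-1$. Let $d_\nu,d'_\nu$ be the positions of $\langle_\nu,\rangle_\nu$. Let $e_1<e_2<e_3<e_4$ be the positions of the bullets, and let $d_*$ be that of the star.

We use markers of three kinds, with indices $j\in\Z/2$.
\begin{itemize}
\item The fixed markers $\theta_\nu=d_\nu/(m-1)$ and $\theta'_\nu=d'_\nu/(m-1)$.
\item Two cycles of period $2$, given by their base-$m$ expansions
\[\rho_0=0.\overline{e_1e_2}\;<\;\rho_1=0.\overline{e_2e_1}\;<\;\sigma_1=0.\overline{e_3e_4}\;<\;\sigma_0=0.\overline{e_4e_3}.\]
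\item Four \emph{tails} $\xi_{j+1}=\rho_j/m$ and $\eta_{j+1}=(\sigma_j+m-1)/m$. They have no marked preimage.
\end{itemize}
Let $S_\nu$ be a slit with span $[\theta_\nu,\theta'_\nu]$, and let $\Xi_j$ be a slit with span $[\eta_j-1,\xi_j]$. The spans of $\Xi_0$ and $\Xi_1$ are nested, and all other pairs of spans are disjoint. We can thus choose the eight slits pairwise disjoint and contained in $|z|<8$.

The map $f$ is obtained from $W$ by blowing up
\begin{itemize}
\item the two segments, as in~\S\ref{ss:inner};
\item every arc $S_\nu^{(e)}$, except when position $e$ of the schedule carries one of the symbols $\nu$, $\langle_\nu$, $\rangle_\nu$;
\item every arc $\Xi_j^{(e)}$ with $e\not\equiv0\pmod m$.
\end{itemize}
Its marked set is $A=A_0\cup\{q\}$. Here $A_0$ consists of the markers, the points $0,\infty,z_0,z_1$, a point $a\in V$ next to $q$, and the fixed point $z_*=[9,d_*/(m-1)]$. The last point will only be used in~\S\ref{ss:postcritical}. A small curve about $a$ and $q$ is a Levy curve, so $f$ is obstructed.

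No marker has its angle in the span of a blown-up arc $S_\nu^{(e)}$ or $\Xi_j^{(e)}$. Indeed, the image of such a marker would be $\theta_\nu$, $\theta_\nu'$ or a tail. The tails have no marked preimage, and the only marked preimages of $\theta_\nu,\theta'_\nu$ are ends of $S_\nu^{(d_\nu)},S_\nu^{(d'_\nu)}$. So Lemma~\ref{lem:letters}(2) applies to all these arcs.

The span of $\Xi_j^{(e)}$ lies within $1/m^2$ of $e/m$. Since all digits $e_1,\dots,e_4$ lie between $10$ and $m-11$, it follows that
\begin{equation}\label{eq:away}
\text{for $e\not\equiv0$, the spans of $\Xi_j^{(e)}$ and $\Xi_j$ are disjoint.}
\end{equation}

\subsection{One step of the machine}
For $n>0$ and $j\in\Z/2$, define loops at $q$ by
\begin{align*}
\beta^\circ(n)&=\prod_{\nu=1}^6x_{\theta_\nu}\,Y_\nu(n)\,x_{\theta'_\nu},\\
\beta(n,j)&=x_{\xi_j}\;\beta^\circ(n)\;C(n)\,x_{\rho_j}\,x_{\sigma_j}\,C(n)^{-1}\;x_{\eta_j}.
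\end{align*}
For a word $\beta$ and $0\le e\le m$, write $\beta[i;e]=\beta_{mi}\beta_{mi+1}\cdots\beta_{mi+e-1}$.

\begin{lem}\label{lem:step}
For all $i\in\Z$ the following hold.
\begin{enumerate}
\item $\Phi(\beta^\circ(n)[i;m])=\beta^\circ(\chi(n))_i$, and $\Phi(\beta^\circ(n))=1$.
\item If $n$ is even, then $\Phi(\beta(n,j)[i;m])=\beta(\chi(n),j+1)_i$.
\item If $n$ is odd, then $\Phi(\beta(n,j)[i;m])=\beta^\circ(\chi(n))_i$.
\item If $n$ is even and $0<e<m$, then the lift of $\beta(n,j)[i;e]$ ends in the flap of $\Xi_j^{(e)}$, and is homotopic rel $A_0$ to a path that misses $\Xi_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the factor with subscript $mi+e$. By Lemma~\ref{lem:letters}, its $\nu$th block $x_{\theta_\nu+mi+e}\,Y_\nu(n)\,x_{\theta'_\nu+mi+e}$ lifts to
\[O_\nu,\qquad x_{\theta_\nu+i}\,O_\nu,\qquad\text{or}\qquad O_\nu\,x_{\theta'_\nu+i}\]
if position $e$ of the schedule carries $\nu$, $\langle_\nu$ or $\rangle_\nu$ respectively. In all other cases it lifts to $1$. Multiply over $e$ and use~\eqref{eq:strings}. The part $\langle_\nu\,s_\nu\,\rangle_\nu$ of the schedule produces $x_{\theta_\nu+i}Y_\nu(\chi(n))x_{\theta'_\nu+i}$, and $s_\pm$ produces $C(\chi(n))^{\pm1}$. Position $0$ is blank. This proves~(1).

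Next consider the tails in $\beta(n,j)[i;m]$. The first and the last letter lift to $1$, because $\Xi_j^{(0)}$ is not blown up. The others occur in adjacent pairs $x_{\eta_j+mi+e-1}\,x_{\xi_j+mi+e}$ with $0<e<m$, and these lift to $1$ by Lemma~\ref{lem:letters}(2).

If $n$ is even, then $\Phi(C(n))=1$, and the two letters between $C(n)$ and $C(n)^{-1}$ are lifted from $q$. The letter $x_{\rho_j+mi+e}$ lifts to $x_{\xi_{j+1}+i}$ for $e=0$, to $x_{\rho_{j+1}+i}$ for one of $e=e_1,e_2$, and to $1$ otherwise. The letter $x_{\sigma_j+mi+e}$ lifts to $x_{\sigma_{j+1}+i}$ for one of $e=e_3,e_4$, to $x_{\eta_{j+1}+i}$ for $e=m-1$, and to $1$ otherwise. In the order of the schedule, all the pieces multiply to $\beta(\chi(n),j+1)_i$. This is~(2).

If $n$ is odd, then those two letters are lifted inside the flap at $z_1$, and the lift of $C(n)^{-1}$ retraces that of $C(n)$. So they contribute nothing, which gives~(3).

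In~(4), the same computation shows that the lift is homotopic to a word in $y$, $u$ and letters about the markers of $\beta(\chi(n),j+1)$, followed by the lift of the last letter $x_{\eta_j+mi+e-1}$. The word misses $\Xi_j$. The last lift goes into the flap of $\Xi_j^{(e)}$, and misses $\Xi_j$ by~\eqref{eq:away}.
\end{proof}

\subsection{Trapped maps}
Let $F$ be the flap of one of the arcs $\Xi_j^{(e)}$, and let $q'\in F$ be the preimage of $q$. By~\eqref{eq:away}, the point $q'$ also has a preimage in $F$. Join $q'$ to it by a path $\ell$ in $F$; its homotopy class is unique. We call $f_F=f_\ell$ a \emph{trapped map}. It has marked set $A_0\cup\{q'\}$, and coincides with $f$ outside $F$.

\begin{prop}\label{prop:trapped}
Trapped maps have no obstruction.
\end{prop}
\begin{proof}
Let $\Gamma$ be an irreducible obstruction. The two sides of a flap at $z_0$ are lifts of $[0,z_0]$ isotopic to $[0,z_0]$, and likewise for $z_1$. By Lemma~\ref{lem:arcs}, $\Gamma$ has zero intersection with both segments.

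The angles of the markers and of $z_*$ cut the circle into gaps. Consider four of them: the gap ending at $\theta_1$, the gap beginning at the angle of $z_*$, and the gaps $(\rho_0,\rho_1)$ and $(\sigma_1,\sigma_0)$. Each is disjoint from the spans of all slits and has length at least $8/m$. So each contains an open interval of length $3/m$ that misses the span of $F$. In each of these intervals choose a ray from $0$ to $\infty$, and call the rays $\lambda_1,\dots,\lambda_4$.

A ray of angle $\theta$ that meets no slit has as lifts the $m$ rays of angles $(\theta+e)/m$. For each $\lambda_t$, at least two of these lie in the chosen interval, and are thus isotopic to $\lambda_t$. By Lemma~\ref{lem:arcs}, $\Gamma$ has zero intersection with all $4m$ lifted rays.

The lifts of $\lambda_1$ and $\lambda_2$ cut the sphere into $2m$ sectors. Let $J_e$ be those lying over the sector that contains the periodic markers, and $I_e$ the others, numbered so that $I_e$ contains the angle $e/m$.
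\begin{itemize}
\item The sectors $J_0$ and $J_{m-1}$ contain two tails each, and these are separated by lifts of $\lambda_3$ and $\lambda_4$.
\item Every other $J_e$ contains at most one marked point.
\item For $e\ne0$, the only marked point that can lie in $I_e$ is $q'$.
\item The sector $I_0$ contains $z_0,z_1,a$, and only $a$ remains after cutting along the two segments.
\end{itemize}
Thus $\Gamma$ can be isotoped into a union of disks that contain at most one marked point each, which is impossible.
\end{proof}

\subsection{The twists}
For even $n>0$, set
\[\psi_n=\big(\Push(\beta(n,0))\,T\big)^{1-m}.\]

\begin{prop}\label{prop:twists}
\begin{enumerate}
\item If the $\chi$-orbit of $n$ contains no odd number, then $f\psi_n^k$ is equivalent to a trapped map for every $k\ne0$.
\item If $\chi^l(n)$ is the first odd number in the orbit, then $f\psi_n^k\sim f$ for $k=m^{l+1}$.
\item The map $f\psi_n$ is equivalent to a trapped map that does not depend on $n$.
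\end{enumerate}
\end{prop}
\begin{proof}
Let $\Pi_l$ denote the products of Lemma~\ref{lem:frame} formed from the word $\beta(\chi^l(n),l)$, and set $w_l(k)=\Pi_l(mk)^{-1}\Pi_l(k)$. By that lemma, $f\psi_n^k\sim f\Push(w_0(k))$. If $\chi^l(n)$ is even, then Lemma~\ref{lem:step}(2) gives $\Phi(\Pi_l(mi))=\Pi_{l+1}(i)$ for all $i\in\Z$. Hence, by~\eqref{eq:lift},
\[f\Push(w_l(mk))\sim f\Push(w_{l+1}(k)).\]

(1) Write $k=m^lk'$, with $k'=mi+e$ and $0<e<m$. Then $f\psi_n^k\sim f\Push(w_l(k'))$, and
\[w_l(k')=\Pi_l(mk')^{-1}\;\Pi_l(mi)\;\beta(\chi^l(n),l)[i;e].\]
The first two factors lift to $\Pi_{l+1}(k')^{-1}\Pi_{l+1}(i)$, which misses $\Xi_l$. By Lemma~\ref{lem:step}(4), the lift of $w_l(k')$ is therefore homotopic to a path $\ell$ that misses $\Xi_l$ and ends in the flap $F$ of $\Xi_l^{(e)}$. The lift of $\ell$ starting at $\ell(1)$ then stays in $F$. By Lemma~\ref{lem:push}, $f\Push(w_l(k'))\approx f_\ell\sim f_F$.

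(3) This is the same argument with $l=0$ and $k'=e=1$; it only uses that $n$ is even.

(2) We have $f\psi_n^k\sim f\Push(w_l(m))$. By Lemma~\ref{lem:step}(3), the loop $w_l(m)$ lifts to $\beta^\circ[0;m]^{-1}\beta^\circ$, where $\beta^\circ=\beta^\circ(\chi^{l+1}(n))$. By Lemma~\ref{lem:step}(1), this lifts to $\beta^\circ(\chi^{l+2}(n))^{-1}$, and that lifts to $1$. Now apply~\eqref{eq:lift} three times.
\end{proof}

\subsection{Making all marked points post-critical}\label{ss:postcritical}
All maps above coincide with $W$ outside the disk $U=\{|z|<8\}$, and all conjugacies and isotopies that we used are supported in $U$. Their marked points are post-critical, except for $z_*$, $a$ and the moving point $q$ or $q'$.

Let $G$ be one of these maps, and let $R$ be the outward ray from $z_*$ to $\infty$. Blow up twice a lift of $R$ that starts at an unmarked preimage of $z_*$. Inside the first new flap, blow up an arc from the preimage of $a$ to $\infty$. Inside the second, do the same for the moving point. Call the result $G^+$. Its marked set is its post-critical set.

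Over the disk $S^2\setminus R$, each of the two flaps has been replaced by the double cover branched at one given point. Such a cover is unique up to isomorphism, and it contains no marked point. Hence the isotopy class of $G^+$ does not depend on the choice of arcs, and $G\mapsto G^+$ commutes, up to isotopy, with pre- and post-composition by homeomorphisms supported in $U$. Proposition~\ref{prop:twists} therefore holds for $f^+$ and the maps $f_F^+$.

The proof of Proposition~\ref{prop:trapped} applies unchanged to $f_F^+$, since the four rays miss $R$. The curve about $a$ and $q$ is still an obstruction for $f^+$, and its only essential lift is itself.

\begin{thm}\label{thm:A}
There is a post-critically finite rational map $g$, marked by its post-critical set, for which no algorithm decides, given a pure mapping class $\psi$, whether $g\psi^k$ is obstructed for some $k\ge1$.
\end{thm}
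\begin{proof}
Let $f_F$ be the trapped map of Proposition~\ref{prop:twists}(3). The map $f_F^+$ has no obstruction and has more than four post-critical points. By Thurston's theorem it is equivalent to a rational map $g$.

Given an even $n>0$, we have $f^+\psi_n\sim g$. Isotopy of Thurston maps is decidable~\cite{BD}, so by enumeration we find a homeomorphism $h$ with $h^{-1}f^+\psi_nh\approx g$. Set $\psi=h^{-1}\psi_nh$. Then $g\psi^k\sim f^+\psi_n^{k+1}$ for all $k$.

If the orbit of $n$ contains no odd number, then these maps are unobstructed for all $k\ge1$. If $\chi^l(n)$ is its first odd number, then $g\psi^k\sim f^+$ is obstructed for $k=m^{l+1}-1$. Lemma~\ref{lem:conway} concludes the proof.
\end{proof}

\section{Twists of a polynomial}
In this section and the next, $f$ is a topological polynomial obtained from $W$ by blowing up outward rays and changing the map inside some small disks. The marked points other than $0,\infty$ are grouped in \emph{clusters}. A cluster is a single point or one of these disks, and different clusters have disjoint spans. Every cluster is mapped onto a cluster, and every blown-up ray is mapped to an outward ray from a cluster. One cluster is a disk $D\subset V\cap\{|z|<2\}$, which contains at least two marked points and is mapped homeomorphically to itself.

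For a disk $\Delta$, we denote by $\widehat\Delta$ the marked sphere obtained by collapsing $\partial\Delta$ to a marked point.

\begin{lem}\label{lem:disk}
Let $f,f'$ be two such maps with the same clusters. Every pure mapping class $h$ that conjugates $f$ to $f'$ fixes $\partial D$, and fixes the boundary of every component of $f^{-1}(D)$ that contains at least two marked points.
\end{lem}
\begin{proof}
A ray $\lambda$ from $0$ to $\infty$ that misses the clusters has $m$ lifts that are again such rays. For a suitable $k$, each gap between the spans of the clusters contains two lifts of $\lambda$ under $(f')^k$. Up to isotopy, the same then holds for every multiple of $k$. A Levy curve of $f'$ is an irreducible obstruction for one of these iterates. By Lemma~\ref{lem:arcs} it has zero intersection with a ray in every gap, so it is isotopic into a cluster.

The curve $h(\partial D)$ is a Levy curve of $f'$ and surrounds the same marked points as $\partial D$. Hence it is $\partial D$. It follows that $h$ permutes the essential lifts of $\partial D$, and being pure it fixes each of them.
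\end{proof}

Thus $h$ induces mapping classes $h_\Delta$ on the spheres $\widehat\Delta$ of these disks, and they intertwine the induced sphere maps; see~\cite[\S4.3]{BD}.

\begin{thm}\label{thm:universal}
For every finitely generated subgroup $M\le F_2\times F_2$, there are a topological polynomial $f$, an embedding $F_2\times F_2\le Z(f)$ and a pure mapping class $\psi$ with the following properties.
\begin{enumerate}
\item For $g,g'\in F_2\times F_2$, the maps $fg$ and $fg'$ are conjugate if and only if $g$ and $g'$ are conjugate in $F_2\times F_2$.
\item The twists $f\psi^k$, for $k\in\Z$, represent the same conjugacy classes as the maps $fg$, for $g\in M$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $h_1,\dots,h_{r-1}$ generate $M$ as a monoid. Set $h_0=h_r=1$ and $g_\nu=h_\nu^{-1}h_{\nu+1}$ for $0\le\nu<r$. Take $m=2r+1$ and $b_\nu=r+1+\nu$. As markers use the $2$-cycles with base-$m$ expansions
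\[\theta_\nu=0.\overline{r\,b_\nu},\qquad\theta'_\nu=0.\overline{b_\nu\,r}\qquad(0\le\nu<r).\]
For each $\nu$, blow up the outward ray at $[3,(\theta_\nu+\nu)/m]$. The map $f$ is the identity on $D$. Inside $D$ choose two disjoint disks $E_1,E_2$, and mark in $E_j$ a point $q_j$ and two more points. Pushing $q_j$ about the two other points of $E_j$ defines a homomorphism $F_2\times F_2\to Z(f)$.

If $fg$ and $fg'$ are conjugate, then by Lemma~\ref{lem:disk} the classes $g,g'$ are conjugate in $\Mod(\widehat D)$. Forget the marked points of $D$ outside $E_j$. The pure mapping class group of the remaining four-pointed sphere is the $j$th factor $F_2$, and $g,g'$ project to their $j$th coordinates. This proves that the homomorphism is injective, and it proves~(1), the converse being clear.

For $g=(g^1,g^2)\in F_2\times F_2$ and a marker $\theta$, set
\[\beta(\theta,g)=\prod_{j=1}^2\Push\big(x_\theta\,(g^j)^{-1}\,x_\theta^{-1}\,g^j\big),\]
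where the $j$th loop is based at $q_j$. By Lemma~\ref{lem:letters},
\begin{equation}\label{eq:rule}
\Phi(\beta(\theta,g))=\begin{cases}\beta(\theta/m,g)&\text{if $\theta/m$ is a marker},\\ g&\text{if the ray at $\theta/m$ is blown up},\\1&\text{otherwise}.\end{cases}
\end{equation}
Let $H$ be the group generated by $M$ and the $\beta(\theta,g)$ with $g\in M$. The real numbers $\theta/m^l$ tend to $0$, so they are eventually not markers. Hence, for $h\in H$, the sequence $\Phi^l(h)$ is eventually constant, with value $\Phi^\infty(h)\in M$. The map $\Phi^\infty$ is a homomorphism, and $fh$ is conjugate to $f\Phi^\infty(h)$ by~\eqref{eq:lift}.

Set $\beta=\prod_\nu\beta(\theta_\nu,g_\nu)$ and $\beta'=\prod_\nu\beta(\theta'_\nu,g_\nu)$, with $\nu$ increasing. Let $\Pi,\Pi'$ be the associated products of Lemma~\ref{lem:frame}, and set $\psi=(\beta T)^{1-m}$. Put $v(k)=\Phi^\infty(\Pi(k))$ and $v'(k)=\Phi^\infty(\Pi'(k))$. By Lemma~\ref{lem:frame}, $f\psi^k$ is conjugate to $f\,v(mk)^{-1}v(k)$, and $v(mk)^{-1}v(k)\in M$.

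It remains to obtain every element of $M$. By~\eqref{eq:rule}, the class $\beta_{mi+e}$ lifts to $g_e$ for $e<r$, to $1$ for $e=r$, and to $\beta(\theta'_\nu+i,g_\nu)$ for $e=b_\nu$. The class $\beta'_{mi+e}$ lifts to $\beta_i$ for $e=r$, and to $1$ for the other $e\in\{0,\dots,m-1\}$. Since $g_0\cdots g_{e-1}=h_e$ and $h_r=1$, we get
\[v(mi+e)=v'(i)\,h_e,\qquad v'(mi+e)=v(i)\qquad(0\le e<r).\]
For $k=\sum e_lm^{2l}$ with $0\le e_l<r$, this gives $v(k)=\cdots h_{e_2}h_{e_1}h_{e_0}$ and $v(mk)=v'(k)=1$. Every element of $M$ is such a product.
\end{proof}

\begin{cor}\label{cor:B}
There are a topological polynomial $f$ and a pure mapping class $\psi$ for which no algorithm decides whether a given Thurston map is conjugate to some $f\psi^k$.
\end{cor}
\begin{proof}
Let $Q=\langle y_1,y_2\mid r_1,\dots,r_s\rangle$ have unsolvable word problem; see~\cite[Chapter~IV]{LS}. Mihailova's subgroup
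\[M=\{(v,w)\in F_2\times F_2\mid v=w\text{ in }Q\}\]
is generated by the $(y_j,y_j)$ and the $(r_i,1)$. The element $(v,1)$ is conjugate to an element of $M$ if and only if $v=1$ in $Q$. Apply Theorem~\ref{thm:universal}.
\end{proof}

\section{Pairs of Thurston maps}

\subsection{A subgroup generated by conjugates of one letter}
Keep the group $Q$. In the free group on $y_0,y_1,y_2$, let $N$ be the normal closure of the commutators $[y_j,r_i]$. For a word $v$ in $y_1,y_2$ we have
\begin{equation}\label{eq:central}
[y_0,v]\in N\quad\Longleftrightarrow\quad v=1\text{ in }Q.
\end{equation}
Indeed, the $r_i$ are central modulo $N$, and the quotient by $N$ maps onto $Q*\langle y_0\rangle$.

Write $x^g=g^{-1}xg$. In the free group $\langle x,a,b\rangle$, let $\phi_1$ delete the letter $b$, and let $\phi_2$ delete the letter $a$. Embed $\langle y_0,y_1,y_2\rangle$ in this group in two ways: $v\mapsto v'$ sends $y_j$ to $x^{a^j}$, and $v\mapsto v''$ sends $y_j$ to $x^{b^j}$. Let $\epsilon_i$ be the exponent sum of $r_i$, and let $H$ be generated by the following conjugates of $x$:
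\[x^{a^jb^j}\qquad\text{and}\qquad x^{g_{ij}},\quad\text{where }g_{ij}=x^{\epsilon_i}b^jx^{-\epsilon_i}a^jr_i'.\]
Their images under $(\phi_1,\phi_2)$ are $(y_j',y_j'')$ and $((y_j^{r_i})',y_j'')$. Hence
\begin{equation}\label{eq:fibre}
(\phi_1,\phi_2)(H)=\{(v',w'')\mid v\equiv w\bmod N\}.
\end{equation}

Identify $\langle x,a,b\rangle$ with $\pi_1(\C\setminus B,q)$, for a set $B$ of three points also named $x,a,b$.

\begin{lem}\label{lem:mergelyan}
There are a polynomial $P$ of which $q$ is not a critical value, a point $\tilde q\in P^{-1}(q)$, and a closed Jordan disk $Y$ containing $\tilde q$, such that $Y$ meets $P^{-1}(B)$ only in interior points lying over $x$, and $P_*\pi_1(Y\setminus P^{-1}(B),\tilde q)=H$.
\end{lem}
\begin{proof}
Each generator of $H$ follows a path from $q$ to a small circle about $x$, goes around it, and returns. Let $K\subset\C$ consist of a central disk and one outer disk per generator, joined to the central one by disjoint segments. Map $K$ continuously to $\C$: the central disk by a complex affine map onto a small disk about $q$, the outer disks by complex affine maps onto the small disk about $x$, and the segments along the given paths.

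By Mergelyan's theorem~\cite[Theorem~20.5]{Ru}, this map is a uniform limit of polynomials. A close approximation $P$ has exactly one preimage of $x$ in each outer disk, which is simple, and no other preimage of $B$ in $K$. It also has a preimage $\tilde q$ of $q$ in the central disk, and induces the same subgroup $H$. Add a small constant so that $q$ is not a critical value, and let $Y$ be a thin neighbourhood of $K$.
\end{proof}

\subsection{The map and the curve}
Take $m=5$. Then $W^{-1}(D)$ consists of $D$ and four more disks $D_0,D_1,D_2,\Sigma$. Blow up $\deg P-1$ times an outward ray from the centre of $\Sigma$, so that $\Sigma$ maps to $D$ with degree $\deg P$. Let $E$ be the set of finite critical values of $P$. Identify $D$ with a large round disk containing $B\cup E\cup P(Y)$, identify $\Sigma$ with $P^{-1}(D)$, and replace the map on $\Sigma$ by $P$. Each $D_i$ is a copy of $D$. Mark $0$, $\infty$, and the following points:
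\[\begin{array}{c|c|c|c|c}
D&D_0&D_1&D_2&\Sigma\\\hline
B\cup E\cup\{q\}&B\cup E&\{x,a,q\}&\{x,b,q\}&P^{-1}(B)\cup\{\tilde q\}
\end{array}\]
This defines a topological polynomial $f$.

In each of $D_0,D_1,D_2,\Sigma$, draw the same number of parallel chords, each with marked points on both sides. Choose them so that every complementary region contains at most one marked point, with one exception: one region in $\Sigma$ contains $Y$ and no marked point outside $Y$. Join all chords into a spiral arc $\alpha$ from $0$ to $\infty$ that crosses the four disks in turn and avoids $D$. Outside the disks, no piece of $\alpha$ joins a disk to itself, so $\alpha$ is in minimal position with their boundaries. Let $\gamma$ be the boundary of a thin neighbourhood of $\alpha$, and let $T_\gamma$ be the Dehn twist about it.

\begin{thm}\label{thm:C}
No algorithm decides whether a given curve lies in the $Z(f)$-orbit of $\gamma$. No algorithm decides, given a topological polynomial $g$, whether the pairs $(f,T_\gamma f)$ and $(f,g)$ are simultaneously conjugate.
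\end{thm}
\begin{proof}
For a word $v$ in $y_1,y_2$, let $w$ be the push of the point $q$ of $D_1$ along $[y_0,v]'$. We claim that $w(\gamma)$ lies in the orbit of $\gamma$ if and only if $v=1$ in $Q$.

Suppose that $v=1$ in $Q$. By~\eqref{eq:central} and~\eqref{eq:fibre}, there is a loop $\tilde z$ at $\tilde q$ in $Y\setminus P^{-1}(B\cup E)$ whose image $z=P(\tilde z)$ satisfies $\phi_1(z)=[y_0,v]'$ and $\phi_2(z)=1$. Lifting the isotopy, we see that $h=\Phi(\Push(z))$ is the product of $\Push(z)$ in $D$, of $w$ in $D_1$, and of $\Push(\tilde z)$ in $\Sigma$. The last two factors lift to the identity, because $D_1$ and $\Sigma$ contain no critical value and have no marked preimage. Thus $\Phi(h)=h$, so $h\in Z(f)$. Since $\alpha$ misses $D$ and $Y$, we have $h(\gamma)=w(\gamma)$.

Conversely, let $h\in Z(f)$ satisfy $h(\gamma)=w(\gamma)$. By Lemma~\ref{lem:disk}, $h$ preserves the five disks. The class $hw^{-1}$ also preserves $\alpha$, so in each disk it permutes the isotopy classes of the chords. It fixes each of them, because it is pure and non-isotopic chords partition the marked points differently. It is therefore trivial on each $\widehat{D_i}$, and preserves $Y$ on $\widehat\Sigma$. Thus
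\[h_{D_0}=1,\qquad h_{D_1}=\Push([y_0,v]'),\qquad h_{D_2}=1,\qquad h_\Sigma(Y)=Y.\]

Each $h_{D_i}$ is obtained from $h_D$ by forgetting marked points. By the Birman exact sequence, $h_{D_0}=1$ gives $h_D=\Push(z)$ for a loop $z$ at $q$. The next two equalities then give $\phi_1(z)=[y_0,v]'$ and $\phi_2(z)=1$.

The class $h_\Sigma$ is a $P$-lift of $h_D$. It fixes $P^{-1}(B)$ pointwise, and no non-trivial deck transformation of $P$ does so. It is therefore the lift obtained by lifting the isotopy. Hence the lift $\tilde z$ of $z$ at $\tilde q$ is closed, and $h_\Sigma=\Push(\tilde z)$. This class acts on $\pi_1(\C\setminus P^{-1}(B),\tilde q)$ as conjugation by $\tilde z^{\pm1}$, and preserves the non-trivial free factor $\pi_1(Y\setminus P^{-1}(B),\tilde q)$. A non-trivial free factor is its own normalizer, so it contains $\tilde z$. Thus the class of $z$ in $\langle x,a,b\rangle$ lies in $H$, and $v=1$ in $Q$ by~\eqref{eq:fibre} and~\eqref{eq:central}.

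This proves the claim, and with it the first statement. For $h\in Z(f)$ we have $h^{-1}(T_\gamma f)h\approx T_{h(\gamma)}f$, and the left action on Thurston maps is free. So $(f,T_\gamma f)$ and $(f,T_{\gamma'}f)$ are simultaneously conjugate exactly when $\gamma'$ lies in the orbit of $\gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of branched coverings II/V: sphere bisets and decidability of Thurston equivalence}, Invent. Math. 223 (2021), 895--994; arXiv:1603.04059.
\bibitem{BM} L. Bartholdi and I. Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, Groups Geom. Dyn. 14 (2020), 705--728.
\bibitem{BN} L. Bartholdi and V. Nekrashevych, \emph{Thurston equivalence of topological polynomials}, Acta Math. 197 (2006), 1--51.
\bibitem{BLMW} J. Belk, J. Lanier, D. Margalit and R. Winarski, \emph{Recognizing topological polynomials by lifting trees}, Duke Math. J. 171 (2022); arXiv:1906.07680.
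\bibitem{BBY} S. Bonnot, M. Braverman and M. Yampolsky, \emph{Thurston equivalence to a rational map is decidable}, Mosc. Math. J. 12 (2012), 747--763.
\bibitem{Co} J. H. Conway, \emph{Unpredictable iterations}, Proceedings of the Number Theory Conference (Boulder, 1972), 49--52.
\bibitem{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Gi} P. Gillibert, \emph{An automaton group with undecidable order and Engel problems}, J. Algebra 497 (2018), 363--392.
\bibitem{HP} M. Hlushchanka and N. Prochorov, \emph{Critically fixed Thurston maps: classification, recognition, and twisting}, arXiv:2212.14759.
\bibitem{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
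\bibitem{Mi} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.
\bibitem{Min} M. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.
\bibitem{PT} K. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998), 221--245.
\bibitem{RSY} K. Rafi, N. Selinger and M. Yampolsky, \emph{Centralizers in mapping class group and decidability of Thurston equivalence}, arXiv:1902.02645.
\bibitem{Ru} W. Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.
\bibitem{SY} N. Selinger and M. Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, Arnold Math. J. 1 (2015), 361--402.
\end{thebibliography}
\end{document}
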